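\documentclass[11pt,tbtags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Om{\Omega}
\def\R{\mathbb R}
\def\D{\nabla}
\def\vp{\varepsilon}
\def\W{W^{1,p}(\Om)}
\def\Wz{W^{1,p}_0(\Om)}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\cX{\mathcal X}
\def\fM{\mathfrak M}
\newcommand{\aop}{\mathbf a}
\newcommand{\bop}{\mathbf b}
\DeclareMathOperator{\diw}{div}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\par\smallskip\noindent{\sl #1}\ }

\begin{document}
\title[Elliptic equations without monotonicity]{Nonlinear elliptic equations with $L^1$ or measure data and no monotonicity}
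\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct renormalized solutions of the noncoercive Neumann problem
\[
\begin{cases}
-\diw(\aop(x,u,\D u)+\Phi(x,u))=f&\text{in }\Om,\\
(\aop(x,u,\D u)+\Phi(x,u))\cdot\underline n=0&\text{on }\partial\Om,
\end{cases}
\]
with $f\in L^1(\Om)$, under coercivity and growth conditions alone. No monotonicity with respect to the gradient is assumed, and nothing replaces it. We do the same for the Dirichlet problem with an arbitrary bounded measure as datum. Both results follow from an approximation theorem: every coercive field admits strictly monotone approximations, depending nonlocally on the unknown, for which the conclusion of Minty's lemma holds.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the solvability of boundary value problems modelled on
\begin{equation}\label{pb0}
\begin{cases}
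-\diw\big(B(x,u,\D u)|\D u|^{p-2}\D u+c(x)|u|^{p-2}u\big)=f&\text{in }\Om,\\[.1cm]
\big(B(x,u,\D u)|\D u|^{p-2}\D u+c(x)|u|^{p-2}u\big)\cdot\underline n=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
Here $\Om\subset\R^N$, $N\ge2$, is a bounded Lipschitz domain, $1<p\le N$, the function $f\in L^1(\Om)$ has mean zero and $c$ lies in a suitable Lebesgue space. The matrix $B$ is \emph{any} bounded, uniformly positive definite Carath\'eodory function, for instance $(2+\sin|\D u|^2)I$. The equation may therefore change type in an arbitrary way.

For data of finite energy, the existence theory of $-\diw\aop(x,u,\D u)=f$ goes back to Minty \cite{Mi} and to Leray and Lions \cite{LL}. It rests on three hypotheses: coercivity, growth, and monotonicity of $\xi\mapsto\aop(x,s,\xi)$. The Dirichlet problem with $L^1$ or measure data was solved in \cite{BG,BBGGPV,BGO,DMOP}; see \cite{SOLA} for recent progress on uniqueness. For Neumann conditions we refer to \cite{DV} in the linear noncoercive case, and to \cite{ACMM}, where solutions are normalized by their median. Our starting point is the theorem of Betta, Guib\'e and Mercaldo \cite[Theorem 4.1]{BGM}, which gives a renormalized solution with zero median for monotone operators with a convection term. In all these works the a priori estimates do not use monotonicity. It enters when the weak limit of the fluxes has to be identified.

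Without monotonicity, exact solutions have been produced by convex integration and by Baire category methods \cite{DM,Ki,MS}. For forward-backward diffusion this was done in one dimension \cite{Ho,Zh}, for radial fluxes with particular profiles \cite{KY}, and under structural conditions on the flux \cite{Ya}. Irregular solutions of stationary equations are constructed in \cite{LY}. These results do not provide an existence theory for general coercive fields.

We show that for scalar equations the monotonicity hypothesis can be deleted. Theorem \ref{thN} is the theorem of \cite{BGM} without this hypothesis, and Theorem \ref{thD} is the existence theorem of Dal Maso, Murat, Orsina and Prignet \cite{DMOP} without it. Both follow from our main result, Theorem \ref{thA}, in which neither data nor boundary conditions appear. It attaches to any coercive field a sequence of strictly monotone fields with the same bounds, up to constants, such that every limit of approximate solutions obeying the usual estimates on truncations has the exact flux.

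There are two difficulties. The first is geometric. We prove that the lamination hull of the graph of any coercive field is a union of maximal monotone graphs, that a generic such graph is strictly monotone wherever this is needed, and that oscillations can be forced at every point of the hull outside the graph. The second is that the field depends on $u$, the operator is not coercive and the energy is infinite. Even with a monotone graph in place of the field, solutions are then neither unique nor individually stable, so one cannot follow one solution through an iteration. We let the graph depend on the unknown, through an auxiliary resolvent problem, and improve all solutions at once.

Several ingredients are borrowed: Minty's parametrization, used for measurable graphs in \cite{FMT}; the function of Fitzpatrick \cite{Fi}; the div-curl lemma and lamination \cite{Mu,Ta}; the selection theorem of \cite{BC}; and the principle of convex integration that controlled weak convergence becomes strong \cite{Ki,MS}. The a priori estimates in the applications follow \cite{BGM}, \cite{BBGGPV} and \cite{DMOP}.

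Section 2 contains the assumptions and the tools we quote. The geometry is developed in Section 3 and the approximation theorem is proved in Section 4. The Neumann problem is solved in Section 5 and its stability is discussed in Section 6. Section 7 deals with measure data.

\section{Assumptions and definitions}

We study the problem
\begin{equation}\label{pb}
\begin{cases}
-\diw(\aop(x,u,\D u)+\Phi(x,u))=f&\text{in }\Om,\\
(\aop(x,u,\D u)+\Phi(x,u))\cdot\underline n=0&\text{on }\partial\Om,
\end{cases}
\end{equation}
in a bounded connected Lipschitz open set $\Om\subset\R^N$, $N\ge 2$, with outer normal $\underline n$. Let $1<p\le N$. The Carath\'eodory functions $\aop:\Om\times\R\times\R^N\to\R^N$ and $\Phi:\Om\times\R\to\R^N$ satisfy
\begin{gather}
\aop(x,s,\xi)\cdot\xi\ge\alpha|\xi|^p-d_0(x),\label{ell}\\
|\aop(x,s,\xi)|\le a_k|\xi|^{p-1}+\beta_k(x)\quad\text{if }|s|\le k,\quad k=1,2,\dots,\label{growth}\\
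|\Phi(x,s)|\le c(x)(1+|s|^{p-1}).\label{growthphi}
\end{gather}
Here $0<\alpha\le1$, $0\le d_0\in L^1(\Om)$, $a_k>0$ and $\beta_k\in L^{p'}(\Om)$. The function $c$ is in $L^{N/(p-1)}(\Om)$ if $p<N$, and in $L^t(\Om)$ for some $t>N/(N-1)$ if $p=N$. The datum satisfies
\begin{equation}\label{comp}
f\in L^1(\Om),\qquad\int_\Om f\,dx=0.
\end{equation}

We write
\[
T_k(s)=\max(-k,\min(s,k)),\qquad h_k(s)=\min\big(1,(2-|s|/k)^+\big).
\]
If $u$ is finite a.e. and all $T_k(u)$ belong to $\W$, then $\D u$ denotes the generalized gradient of \cite{BBGGPV}. Put $\med(u)=\sup\{t:|\{u>t\}|>|\Om|/2\}$. Since $\Om$ is connected, such a function has median zero if and only if $\{u>0\}$ and $\{u<0\}$ both have measure at most $|\Om|/2$. This condition passes to a.e. limits. It implies $\|u\|_{L^p}\le C\|\D u\|_{L^p}$ for $u\in\W$.

\begin{definition}[\cite{BGM}]
A measurable, a.e. finite function $u$ is a renormalized solution of \eqref{pb} if $T_k(u)\in\W$ for all $k$,
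\begin{equation}\label{def3}
\lim_{k\to\infty}\frac1k\int_{\{|u|<k\}}\aop(x,u,\D u)\cdot\D u\,dx=0,
\end{equation}
and, for all compactly supported $h\in W^{1,\infty}(\R)$ and all $\varphi\in\W\cap L^\infty(\Om)$,
\begin{equation}\label{def4}
\int_\Om(\aop(x,u,\D u)+\Phi(x,u))\cdot\D(h(u)\varphi)\,dx=\int_\Om fh(u)\varphi\,dx.
\end{equation}
\end{definition}

For a Polish space $\mathcal Y$, $L^0(\Om;\mathcal Y)$ is the space of measurable maps with convergence in measure, and $L^0(\Om)=L^0(\Om;\R)$. We use the standard properties of Young measures of sequences bounded in measure \cite{Ba}, and the next two results.

\begin{proposition}[{\cite[Lemma 1.2]{FMP}}]\label{decomp}
Let $\theta_i$ be bounded in $W^{1,p}$ of a ball. Along a subsequence there are $\tilde\theta_i$, bounded in the same space, such that $|\D\tilde\theta_i|^p$ is equi-integrable and $|\{\tilde\theta_i\ne\theta_i\}|\to0$.
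\end{proposition}

A set of functions on $\Om$ is \emph{decomposable} if together with $y,y'$ it contains $1_Dy+1_{\Om\setminus D}y'$ for all measurable $D$.

\begin{proposition}[\cite{BC}]\label{BCthm}
Let $Z$ be a separable Banach space. A lower semicontinuous multifunction on a separable metric space, whose values are nonempty closed decomposable subsets of $L^1(\Om;Z)$, has a continuous selection.
\end{proposition}

\section{Monotone graphs in the hull of a coercive field}

In this section and the next, $1<p<\infty$. For $z=(\xi,\sigma)$ and $z'=(\xi',\sigma')$ in $E=\R^N\times\R^N$ put
\[
q(z)=\xi\cdot\sigma,\qquad\langle z,z'\rangle=\tfrac12(\xi\cdot\sigma'+\xi'\cdot\sigma),\qquad\varrho(z)=|\xi|^p+|\sigma|^{p'}.
\]
A subset of $E$ is \emph{monotone} if $q(z-z')\ge0$ for all its points $z,z'$. It is \emph{$\Lambda$-convex} if it contains the segment joining any two of its points with $q(z-z')=0$. Every function $q(\cdot-m)$ is affine on such a segment. Hence the sets
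\[
\cB_\lambda=\{\varrho\le\lambda(q+\lambda)\},\qquad\lambda\ge1,
\]
which increase with $\lambda$, are $\Lambda$-convex. Young's inequality gives
\begin{gather}
2|\langle z,z'\rangle|\le t\varrho(z)+C_t\varrho(z')\qquad(t>0),\label{young}\\
q(m-z)\ge\varrho(m)/(2\lambda)-C_\lambda(1+\varrho(z))\qquad(m\in\cB_\lambda,\ z\in E).\label{coer}
\end{gather}

We recall some facts on maximal monotone sets \cite{AA,Br,Mi}. In the coordinates $X=(\xi+\sigma)/2$, $Y=(\xi-\sigma)/2$ one has $q=|X|^2-|Y|^2$, and these sets are the graphs $M=\{Y=G(X)\}$ of $1$-Lipschitz maps of $\R^N$. They form a Polish space $\fM$ under locally uniform convergence of $G$. If each point of $M$ is a limit of points of $M_n$, then $M_n\to M$. If $q(m)/|m|\to\infty$ at infinity on $M$, then $M$ is the graph of an everywhere defined, locally bounded, a.e. single-valued map $\xi\mapsto\sigma$. Convex combinations of such maps are maximal monotone.

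Set $\pi_M(X,Y)=(X,G(X))$ and, for $S\subset E$, $\phi_S(z)=\sup_{m\in S}(-q(m-z))$. Then
\begin{equation}\label{proj}
|z-\pi_Mz|^2=-2q(z-\pi_Mz)\le2\phi_M(z).
\end{equation}
By \eqref{coer}, $\phi_M(z)$ is jointly continuous for $M\subset\cB_\lambda$ and $z\in E$.

Let $\cA$ be the set of pairs $(b,\lambda)$ where $b:\R^N\to\R^N$ is continuous and its graph $K(b)$ lies in $\cB_\lambda$. It is a closed subset of $C(\R^N;\R^N)\times[1,\infty)$, hence Polish. We write $b$ for $(b,\lambda)$. Let $H(b)\subset\cB_\lambda$ be the smallest closed $\Lambda$-convex set containing $K(b)$, and put
\[
\cG(b)=\{M\in\fM:M\subset H(b)\},\qquad\chi(b,z)=\phi_{K(b)}(z)=\phi_{H(b)}(z).
\]
The last equality holds because the sets $\{q(\cdot-z)\ge-t\}$ are $\Lambda$-convex. The set $\cG(b)$ is compact, and $\chi$ is nonnegative and continuous. If $\chi(b,z)=0$, then $(b(\xi+t\eta)-\sigma)\cdot\eta\ge0$ for all $\eta$ and $t>0$, so that $z\in K(b)$.

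\begin{lemma}\label{ext}
Every monotone subset of $H(b)$ is contained in some $M\in\cG(b)$.
\end{lemma}

\begin{proof}
Call $D\subset\cB_\lambda$ \emph{full} if it is closed, $\Lambda$-convex, and all its fibres $\{\sigma:(\xi,\sigma)\in D\}$ are nonempty. The fibres are then convex and locally bounded. We claim that if $D$ is full and $m=(\xi_0,\sigma_0)\in D$, then $D\cap\{q(\cdot-m)\ge0\}$ is full.

Fix $\eta\ne0$ and consider the intervals $J_t=\{\sigma\cdot\eta:(\xi_0+t\eta,\sigma)\in D\}$. We must show that $\max J_1\ge\sigma_0\cdot\eta$. Suppose not. The map $t\mapsto J_t$ is locally bounded with closed graph, and $\min J_t\to\infty$ as $t\to\infty$ because $D\subset\cB_\lambda$. By connectedness, $\sigma_0\cdot\eta\in J_t$ for some $t>1$. The corresponding point $m'\in D$ has $q(m'-m)=0$. So $[m,m']\subset D$ and $\sigma_0\cdot\eta\in J_1$, a contradiction.

Now let $M$ be maximal among the monotone subsets of $H(b)$ containing the given set. Then $M=H(b)\cap\bigcap_{m\in M}\{q(\cdot-m)\ge0\}$. Finite intersections are full by the claim, so $M$ is full by compactness of the fibres. If $z=(\xi,\sigma)\notin M$, choose $\eta$ with $\sigma\cdot\eta>\sigma'\cdot\eta$ for all $\sigma'$ in the fibre over $\xi$. The same holds over $\xi+t\eta$ for small $t>0$, so $M\cup\{z\}$ is not monotone. Thus $M\in\fM$.
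\end{proof}

\begin{lemma}\label{cone}
Let $M\in\cG(b)$, $z\in E$, $V=\{m\in M:q(m-z)<0\}$, and let $e\ne0$ satisfy $q(e)\ge0$. For each $m\in V$ there are $m^\pm\in\overline V$ such that $q(m^\pm-z)=0$,
\[
\langle m^--z,e\rangle\le\langle m-z,e\rangle\le\langle m^+-z,e\rangle,
\]
and these three numbers are not all zero.
\end{lemma}

\begin{proof}
Write $m=(X,G(X))$ and $e=(X_e,Y_e)$, so that $|Y_e|\le|X_e|\ne0$. Along the curve $t\mapsto(X+tX_e,G(X+tX_e))$ the function $\langle\cdot,e\rangle$ is nondecreasing. Since $V$ is bounded by \eqref{coer}, the curve has first exit points $m^\pm$ from $V$, at times $t^-<0<t^+$. If the three numbers vanish, the equality case of the Cauchy--Schwarz inequality gives $q(e)=0$ and $m^+=m+t^+e$. Then $q(m^+-z)=q(m-z)<0$, which is false.
\end{proof}

A \emph{null plane} is a subspace $L=\{Y=OX\}$ with $O$ orthogonal. Every $e$ with $q(e)=0$ lies in a null plane. For $M_0,M_1\in\cG(b)$ and $0<t<1$ define the \emph{$L$-average}
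\[
M_t=\{(1-t)m_0+tm_1:\ m_0\in M_0,\ m_1\in M_1,\ m_1-m_0\in L\}.
\]
The map $(X,Y)\mapsto(X,-O^{-1}Y)$ preserves $q$ and the Euclidean norm, and sends $L$ to $\{\xi=0\}$. It turns $M_t$ into a convex combination of two everywhere defined maximal monotone maps. Therefore $M_t\in\cG(b)$, and $M_t\to M_0$ as $t\to0$. We shall also use that
\begin{equation}\label{affine}
q((1-t)e_0+te_1)=(1-t)q(e_0)+tq(e_1)\qquad\text{if }e_1-e_0\in L.
\end{equation}

We call $M\in\fM$ \emph{$b$-strict} if $q(z-z')>0$ whenever $z,z'\in M$, $z\ne z'$ and $\chi(b,z)>0$. The set of $b$-strict elements of $\cG(b)$ is denoted by $\cG^*(b)$. The pairs $(b,M)$ with $M$ $b$-strict form a $G_\delta$ subset of $\cA\times\fM$. Indeed, the existence of a violating pair with $|z|,|z'|\le i$, $|z-z'|\ge1/i$ and $\chi(b,z)\ge1/i$ is a closed condition.

\begin{proposition}\label{strict}
If $b_n\to b$ in $\cA$, every $M\in\cG(b)$ is the limit of a sequence $M_n\in\cG^*(b_n)$.
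\end{proposition}

\begin{proof}
\step{Step 1. $\cG^*(b)$ is dense in $\cG(b)$.}
Let $\mathcal N$ be the locally compact set of pairs $(z,z')\in H(b)^2$ with $z\ne z'$, $q(z-z')=0$ and $\chi(b,z)>0$. By Baire's theorem it suffices to find, for each such pair, a compact neighbourhood $U\subset\mathcal N$ such that the graphs containing no pair from $U$ are dense. These graphs form an open set.

Put $e=z'-z$ and $z_s=z+se$. Fix $s\in(0,1)$ with $\chi(b,z_s)>0$. By Lemma \ref{ext} some graph in $\cG(b)$ meets $\{q(\cdot-z_s)<0\}$. Lemma \ref{cone} then gives $m^*\in H(b)$ with
\[
q(m^*-z_s)=0,\qquad\langle m^*-z_s,e\rangle\ne0.
\]
Choose $s'\in(0,1)$ such that $q(m^*-z_{s'})=2(s-s')\langle m^*-z_s,e\rangle>0$. Take $M_1\in\cG(b)$ containing $m^*$ and $z_{s'}$, and a null plane $L$ containing $m^*-z_s$. Note that
\[
q(m-\tilde m)=2(t-\tilde t)\langle m-\tilde m,e\rangle\qquad(m\in z_t+L,\ \tilde m\in z_{\tilde t}+L).
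\]
If $m\in M_1\cap(z+L)$ and $m'\in M_1\cap(z'+L)$, monotonicity therefore places the distinct numbers $\langle m^*,e\rangle$ and $\langle z_{s'},e\rangle$ in $[\langle m,e\rangle,\langle m',e\rangle]$. Hence $q(m-m')>0$.

By \eqref{coer}, $M_1\cap(\zeta+L)$ stays bounded when $\zeta$ does. So the same strict inequality holds with $(z,z')$ replaced by any pair in some compact neighbourhood $U$. By \eqref{affine}, the $L$-average $M_t$ of an arbitrary $M_0\in\cG(b)$ with $M_1$ contains no pair from $U$. Since $M_t\to M_0$, this step is complete.

\step{Step 2. If $z\in H(b)$, then $\dist(z,H(b_n))\to0$.}
The points with this property form a closed set containing $K(b)$. We check that it is $\Lambda$-convex. Let $z_0,z_1$ belong to it, with $z_1-z_0$ in a null plane $L$. By Lemma \ref{ext} there are $M^n_i\in\cG(b_n)$ with $\dist(z_i,M_i^n)\to0$, hence $\phi_{M_i^n}(z_i)\to0$. By \eqref{affine} their $L$-averages satisfy
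\[
\phi_{M^n_t}((1-t)z_0+tz_1)\le(1-t)\phi_{M^n_0}(z_0)+t\phi_{M^n_1}(z_1)\to0,
\]
and \eqref{proj} applies.

\step{Step 3. Conclusion.}
By Step 1 we may assume $M\in\cG^*(b)$, and it suffices to find $M_n\in\cG(b_n)$. Let $z_1,z_2,\dots$ be distinct and dense in $M\cap\{\chi(b,\cdot)>0\}$. Since $q(z_i-z_j)>0$ for $i\ne j$, small perturbations of finitely many $z_i$ form a monotone set. Step 2, Lemma \ref{ext} and a diagonal argument give $M_n\in\cG(b_n)$ with $\dist(z_i,M_n)\to0$ for all $i$. If $\chi(b,z)=0$, then $\phi_{M_n}(z)\le\chi(b_n,z)\to0$. Thus every point of $M$ is a limit of points of $M_n$.
\end{proof}

Let $Q=(0,1)^N$. Let $\mathcal W$ be the space of fields $w=(\D\varphi,\psi)$ with $\varphi\in C_c^\infty(Q)$, $\psi\in C^\infty_c(Q;\R^N)$ and $\diw\psi=0$. They satisfy $\int_Qw=0$ and $\int_Qq(w)=0$. Fix a countable, uniformly dense subset $\mathcal W_0\ni0$. A \emph{step function} on $Q$ is constant on the dyadic cubes of some generation.

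\begin{lemma}\label{wave}
For $z\in H(b)$ and $\vp>0$ there are $w\in\mathcal W_0$ and a step function $\kappa:Q\to K(b)$ with $\int_Q\varrho(z+w-\kappa)\,dy<\vp$.
\end{lemma}

\begin{proof}
Let $\Delta(\zeta)=\min_{\kappa\in K(b)}\varrho(\zeta-\kappa)$. It suffices to prove that the set of $z$ with $\inf_{w\in\mathcal W}\int_Q\Delta(z+w)=0$ contains $H(b)$. It contains $K(b)$, and it is closed because $\Delta(\zeta+e)\le C(\Delta(\zeta)+\varrho(e))$.

Let $z_0,z_1$ belong to it, with $z_1-z_0=(\xi,\sigma)$ and $\xi\cdot\sigma=0$, and let $z=(1-t)z_0+tz_1$. As $N\ge2$, there is a unit vector $\eta$ with $\xi\in\R\eta$ and $\sigma\perp\eta$. Cut off a smoothed saw-tooth function of $\eta\cdot y$ with small period. This gives $\theta\in C_c^\infty(Q)$ with $|\D\theta|\le2$ such that $\D\theta$ equals $-t\eta$ or $(1-t)\eta$ on finitely many disjoint cubes, whose total measure is as close to $1$ as we wish. The field
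\[
w=\big((\xi\cdot\eta)\D\theta,\ (\eta\cdot\D\theta)\sigma-(\sigma\cdot\D\theta)\eta\big)
\]
is in $\mathcal W$, and $z+w$ equals $z_0$ or $z_1$ on each cube. Adding on each cube a rescaled field that is almost optimal for $z_0$ or $z_1$ shows that the set is $\Lambda$-convex.
\end{proof}

A \emph{cell} is a pair $(w,P)$, where $w\in\mathcal W_0$ and $P:Q\to\fM$ is a step function. The next result provides cells whose graphs almost contain $z+w$ but stay away from $z$.

\begin{proposition}\label{gain}
There is a continuous function $g:\cA\times E\to[0,1]$, with $g\le\chi$ and $g(b,z)>0$ for $z\notin K(b)$, which has the following property. For all $z\in H(b)$ and $r,\vp>0$ there is a cell $(w,P)$ such that $P$ takes values in $\cG^*(b)$ and
\begin{equation}\label{cell}
\int_Q\phi_{P(y)}(z+w(y))\,dy<r,\qquad\int_Q\min\big(1,\dist(z,P(y))\big)\,dy>g(b,z)-\vp.
\end{equation}
\end{proposition}

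\begin{proof}
Call the two integrals the \emph{error} and the \emph{gain} of the cell. For $z\in H(b)$, let $\gamma(b,z)$ be the supremum of the numbers $t\ge0$ for which there are $\cG(b)$-valued cells with gain at least $t$ and arbitrarily small error. The value $t=0$ is admissible by Lemma \ref{ext}. Put $\gamma=1$ if $z\notin H(b)$. We claim that $\gamma$ is bounded away from zero near each $(b,z)$ with $z\notin K(b)$. Granting this, let
\[
g_0=\inf_{\vartheta\in\cA\times E}\big(\gamma(\vartheta)+\dist(\cdot,\vartheta)\big),\qquad g=\min(g_0,\chi,1).
\]
Then $g\le\gamma$ has the required properties, because Proposition \ref{strict} allows us to make the finitely many values of $P$ strict.

Suppose the claim fails, so that $(b_n,z_n)\to(b,z)$ with $z_n\in H(b_n)$, $z\notin K(b)$ and $\gamma(b_n,z_n)\to0$. There are then $r_n>0$ such that any $\cG(b_n)$-valued cells with error less than $r_n$ at $z_n$ have gains tending to zero. Take $w_n,\kappa_n$ from Lemma \ref{wave}, with $\int_Q\varrho(z_n+w_n-\kappa_n)<\vp_n\le1$. Since $\int_Qq(z_n+w_n)=q(z_n)$ and the $\kappa_n$ lie in a fixed $\cB_\lambda$, \eqref{young} bounds $\int_Q\varrho(\kappa_n)$ independently of $n$ and $\vp_n$. If $\kappa,m\in P\in\cG(b_n)$, then $-q(m-\zeta)\le2\langle m-\kappa,\zeta-\kappa\rangle-q(\zeta-\kappa)$. With \eqref{young} and \eqref{coer} this gives
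\[
\phi_P(\zeta)\le t(1+\varrho(\kappa))+C_t\varrho(\zeta-\kappa)\qquad(t>0).
\]
Hence, if $\vp_n$ is small enough, \emph{every} $\cG(b_n)$-valued cell $(w_n,P_n)$ with $\kappa_n(y)\in P_n(y)$ has error less than $r_n$. Along a subsequence the distributions of $\kappa_n$ converge to a probability measure $\nu$ on $K(b)$ with barycentre $z$.

We show that there are $\kappa\in\supp\nu$ and $m\in H(b)$ such that
\begin{equation}\label{alt}
q(m-z)<0,\qquad\text{and either }m=\kappa\text{ or }q(m-\kappa)>0.
\end{equation}
Suppose not. As $\chi(b,z)>0$, there is $M\in\cG(b)$ for which the set $V$ of Lemma \ref{cone} is nonempty. For $\kappa\in\supp\nu$, the vector $e=\kappa-z$ is nonzero, $q(e)\ge0$, and $q(\cdot-\kappa)\le0$ on $\overline V$. For $m\in V$, the point $m^-$ of Lemma \ref{cone} satisfies
\[
2\langle m^--z,e\rangle=q(e)-q(m^--\kappa)\ge0.
\]
Thus $\langle m-z,\kappa-z\rangle\ge0$ on $\overline V\times\supp\nu$. Its $\nu$-average is zero, so it vanishes identically there. This contradicts Lemma \ref{cone}.

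Let $U$ be a small open ball about the point $\kappa$ of \eqref{alt}. By Step 2 of the previous proof there are $m_n\in H(b_n)$ with $m_n\to m$. Choose $P_n(y)\in\cG(b_n)$ containing $\kappa_n(y)$. In the second case of \eqref{alt}, Lemma \ref{ext} lets us also require $m_n\in P_n(y)$ whenever $\kappa_n(y)\in U$ and $n$ is large. In both cases, if $\kappa_n(y)\in U$, then $P_n(y)$ contains a point $m'$ of a fixed bounded set with $q(m'-z_n)\le q(m-z)/2<0$. By monotonicity, $\dist(z_n,P_n(y))$ is bounded below by a positive constant for these $y$. Since $\liminf|\{\kappa_n\in U\}|\ge\nu(U)>0$, the gains do not tend to zero. This is a contradiction.
\end{proof}

\section{A basic approximation result}

Here $\Om$ is any bounded open subset of $\R^N$, $N\ge2$. Let $\bop(x,s,\xi)$ and $d(x,s)\ge0$ be Carath\'eodory functions such that, for $|s|\le k$,
\begin{equation}\label{hyp}
\bop\cdot\xi\ge\alpha|\xi|^p-d(x,s),\qquad|\bop|\le a_k|\xi|^{p-1}+\beta_k(x),\qquad d(x,s)\le\beta_k(x)^{p'}.
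\end{equation}
We assume that $0<\alpha\le1$, that $1\le\beta_k\in L^{p'}(\Om)$, and that $a_k,\beta_k$ are nondecreasing in $k$. The symbol $\Lambda_k\ge1$ denotes constants depending only on $p,\alpha,a_k$, nondecreasing in $a_k$.

Fix numbers $C_k$ and $\vp_k\to0$. Let $\cX$ be the set of measurable pairs $\omega=(u,\sigma):\Om\to\R\times\R^N$ such that, for all integers $k\ge1$, $T_k(u)\in\W$ and
\begin{gather}
|\{|u|>k\}|\le\vp_k,\qquad\|\D T_k(u)\|_{L^p}+\|h_k(u)\sigma\|_{L^{p'}}\le C_k,\label{X1}\\
\Big|\int_\Om h_k(u)\sigma\cdot\D\varphi\,dx\Big|\le C_k\|\varphi\|_{L^\infty}\qquad\forall\varphi\in\Wz\cap L^\infty(\Om).\label{X2}
\end{gather}
Convergence in $\cX$ means that $u$ converges in measure and each $h_k(u)\sigma$ converges weakly in $L^{p'}$. By Rellich's theorem on balls, $\cX$ is compact and metrizable; the weak limits for different $k$ are compatible since $h_k=h_kh_l$ for $l\ge2k$. We fix a metric and write $z_\omega=(\D u,\sigma)$.

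A \emph{regular field} is a family of Carath\'eodory functions $A(v;x,\xi)$, indexed by $v\in L^0(\Om)$, with the following properties. For some $r,C>0$ and $\beta\in L^{p'}(\Om)$ independent of $v$, the map $\xi\mapsto A-r|\xi|^{p-2}\xi$ is monotone and $|A|\le C|\xi|^{p-1}+\beta$. Moreover $v\mapsto A(v;\cdot,F(\cdot))$ is continuous from $L^0$ to $L^{p'}$ for each $F\in L^p(\Om)^N$. For fixed $v$, the usual variational problems for $A(v;\cdot,\cdot)$ are solvable \cite{LL}. The gradient of the solution is unique and depends continuously on $v$ in $L^p$, as one sees by testing with the difference of two solutions.

\begin{theorem}\label{thA}
Assume \eqref{hyp}. For each class $\cX$ there is a sequence of regular fields $A_n$ with the following properties.

{\rm(i)} There are functions $e_n\ge0$ with $\|e_n\|_{L^1}\le1$ such that
\begin{gather*}
A_n(v;x,\xi)\cdot\xi\ge\tfrac\alpha2|\xi|^p-d(x,v(x))-e_n(x),\\
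|A_n(v;x,\xi)|\le\Lambda_k(|\xi|^{p-1}+\beta_k(x))\quad\text{if }|v(x)|\le k.
\end{gather*}

{\rm(ii)} If, along a subsequence, $(u_n,\sigma_n)\to(u,\sigma)$ in $\cX$ and $\sigma_n=A_n(u_n;x,\D u_n)$, then
\[
\sigma=\bop(x,u,\D u)\quad\text{a.e. in }\Om.
\]
\end{theorem}

The bounds in (i) do not depend on $\cX$. In applications one derives a priori estimates from (i), uses them to define $\cX$, and only then chooses $A_n$.

We begin with a form of the div-curl lemma. Let $\mathbb T=\R^N/2\mathbb Z^N$, in which $Q$ has relative measure $2^{-N}$.

\begin{lemma}\label{divcurl}
Let $\omega_i\to\omega$ in $\cX$ and $n_i\to\infty$. Suppose that $(z_{\omega_i}(x),n_ix)$ generates the Young measure $\nu_x(d\zeta,dy)$ on $E\times\mathbb T$. For a.e. $x$, the second marginal of $\nu_x$ is uniform, $\varrho$ is $\nu_x$-integrable, and
\[
\int\zeta\,d\nu_x=z_\omega(x),\qquad\int q(\zeta)\,d\nu_x=q(z_\omega(x)),\qquad\int\langle\zeta,w(y)\rangle\,d\nu_x=0
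\]
for all $w=(\D\varphi,\psi)$ with $\varphi,\psi$ smooth on $\mathbb T$, $\diw\psi=0$ and $\int_{\mathbb T}\psi=0$.
\end{lemma}

\begin{proof}
The assertions on the marginal, on $\varrho$ and on the barycentre follow from the Riemann--Lebesgue lemma and \eqref{X1}. Let $\eta$ be smooth and compactly supported in a ball contained in $\Om$. Apply Proposition \ref{decomp} to $T_{2k}(u_i)-T_{2k}(u)$, and truncate the result at levels tending slowly to zero. We obtain $\theta_i\to0$ uniformly, with $|\D\theta_i|^p$ equi-integrable and $\theta_i=T_{2k}(u_i)-T_{2k}(u)$ outside sets of vanishing measure. By \eqref{X2}, $\int\eta h_k(u_i)\sigma_i\cdot\D\theta_i\to0$. The integrands are equi-integrable, so
\[
\int_\Om\eta h_k(u)\Big(\int q\,d\nu_x-\sigma\cdot\D u\Big)dx=0.
\]
Next, the test function $\eta(x)\varphi(n_ix)/n_i$ in \eqref{X2} gives $\int\eta h_k(u_i)\sigma_i\cdot\D\varphi(n_ix)\to0$. Since $h_k(u_i)\D u_i$ is the gradient of a sequence converging in $L^p$, an integration by parts gives $\int\eta h_k(u_i)\D u_i\cdot\psi(n_ix)\to0$. As $\eta$ and $k$ are arbitrary and countably many $w$ suffice, the lemma follows.
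\end{proof}

Put $b_{x,s}=\bop(x,s,\cdot)$. For $|s|\le k$, its graph satisfies the first two inequalities in
\begin{equation}\label{hull}
q\ge\alpha|\xi|^p-d(x,s),\qquad\varrho\le\Lambda_k(q+\Lambda_k\beta_k^{p'}),\qquad|\sigma|\le\Lambda_k(|\xi|^{p-1}+\beta_k).
\end{equation}
These two define $\Lambda$-convex sets, and the second implies the third. So all three hold on $H(b_{x,s})$. Let $\lambda(x,s)$ be piecewise affine in $|s|$, with value $\Lambda_k\beta_k(x)^{p'}$ at $|s|=k-1$. Then $(x,s)\mapsto b_{x,s}$ is a Carath\'eodory map into $\cA$.

\begin{definition}
A \emph{law} is a continuous map $M:L^0(\Om)\to L^0(\Om;\fM)$ such that $M(v)(x)\in\cG^*(b_{x,v(x)})$ a.e., for every $v$. We put
\[
S(M)=\{\omega=(u,\sigma)\in\cX:\ z_\omega(x)\in M(u)(x)\text{ a.e.}\}.
\]
\end{definition}

Laws exist, by Lemma \ref{ext}, Proposition \ref{strict} and the following lemma applied to $\Gamma=\cG^*$.

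\begin{lemma}\label{sel}
Let $\mathcal P,\mathcal Y$ be Polish spaces, $\mathcal D\subset\mathcal P\times\mathcal Y$ a $G_\delta$ set, and $\mathcal P_0\subset\mathcal P$. Let $\Gamma$ be lower semicontinuous on $\mathcal P_0$, each $\Gamma(\vartheta)$ being a nonempty relatively closed subset of $\{y:(\vartheta,y)\in\mathcal D\}$. Let $v\mapsto\vartheta_v$ be continuous from $L^0(\Om)$ to $L^0(\Om;\mathcal P)$, with $\vartheta_v\in\mathcal P_0$ a.e. Then there is a continuous map $v\mapsto y_v\in L^0(\Om;\mathcal Y)$ with $y_v\in\Gamma(\vartheta_v)$ a.e.
\end{lemma}

\begin{proof}
Give $\mathcal D$ a bounded complete metric and embed it isometrically in a separable Banach space $Z$. The multifunction $\hat\Gamma(\vartheta)=\{\vartheta\}\times\Gamma(\vartheta)$ is lower semicontinuous with closed values in $Z$. Hence $x\mapsto\hat\Gamma(\vartheta_v(x))$ is measurable. By the measurable selection theorem its selections form a nonempty closed decomposable subset of $L^1(\Om;Z)$, whose distance from a function $y$ is $\int_\Om\dist(y,\hat\Gamma(\vartheta_v))\,dx$. By dominated convergence this subset is lower semicontinuous in $v$, and Proposition \ref{BCthm} applies.
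\end{proof}

With $g$ from Proposition \ref{gain}, define
\[
\Theta(s,b,z)=\frac{g(b,z)}{1+|s|+|z|},\qquad\Theta_\omega=\Theta(u,b_{x,u},z_\omega),\qquad\chi_\omega=\chi(b_{x,u},z_\omega).
\]
Then $0\le\Theta_\omega\le\min(1,\chi_\omega)$, and $\sigma=\bop(x,u,\D u)$ wherever $\Theta_\omega=0$. We say that $\omega_i\to\omega$ \emph{firmly} if $\omega_i\to\omega$ in $\cX$, $z_{\omega_i}\to z_\omega$ in measure on $\{\chi_\omega>0\}$, and $\chi_{\omega_i}\to0$ in measure on $\{\chi_\omega=0\}$.

\begin{lemma}\label{closed}
Let $M$ be a law. If $\omega_i\to\omega$ in $\cX$ and $\dist(z_{\omega_i},M(u_i))\to0$ in measure, then $\omega\in S(M)$ and $\omega_i\to\omega$ firmly. In particular $S(M)$ is compact.
\end{lemma}

\begin{proof}
Any Young measure $\nu_x$ of $z_{\omega_i}$ is carried by $M(u)(x)$. For $m\in M(u)(x)$, Lemma \ref{divcurl} gives $q(z_\omega-m)=\int q(\zeta-m)\,d\nu_x\ge0$. Hence $z_\omega\in M(u)$ by maximality. Taking $m=z_\omega(x)$ shows that $q(\zeta-z_\omega)=0$ for $\nu_x$-a.e. $\zeta$. By strictness, either $\zeta=z_\omega(x)$ or $\chi$ vanishes at both points.
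\end{proof}

We now regularize a law $M$. Let $\mathbf m(v;x,\cdot)$ be the a.e. single-valued map with graph $M(v)(x)$. For an integer $j$ and small $r>0$ put
\[
A^{j,r}(v;x,\xi)=\frac{h_j(v(x))}{|B_r|}\int_{B_r(\xi)}\mathbf m(v;x,\eta)\,d\eta+\big(1-h_j(v(x))+r\big)|\xi|^{p-2}\xi.
\]
Convergence of graphs in a fixed $\cB_\lambda$ implies locally bounded a.e. convergence of the maps, hence locally uniform convergence of their averages. So $A^{j,r}$ is a regular field. If $r\Lambda_{2j}\le\alpha/2$, then \eqref{hull} and Jensen's inequality give
\begin{equation}\label{reg1}
\begin{gathered}
A^{j,r}\cdot\xi\ge\tfrac\alpha2|\xi|^p-h_j(v)d(x,v)-r\Lambda_{2j}\beta_{2j}^{p'},\\
|A^{j,r}|\le\Lambda_k(|\xi|^{p-1}+\beta_k)\quad\text{if }|v(x)|\le k\text{ or }k=2j.
\end{gathered}
\end{equation}
Let $|v(x)|\le k\le j$ and $\zeta=(\xi,A^{j,r}(v;x,\xi))$. If $z'=(\xi',\sigma')\in M(v)(x)$ and $|\eta-\xi|<r$, monotonicity gives $(\sigma'-\mathbf m(\eta))\cdot(\xi'-\xi)\ge-r(|\sigma'|+|\mathbf m(\eta)|)$. Hence
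\begin{equation}\label{reg2}
q(z'-\zeta)\ge-r\Lambda_k(|\xi|^p+|\xi'|^p+\beta_k^{p'}).
\end{equation}
The point $z'=\pi_{M(v)(x)}\zeta$ satisfies $|z'|\le2|\zeta|+\Lambda_k\beta_k$. So \eqref{proj} and \eqref{reg2} yield
\begin{equation}\label{reg3}
|\zeta-\pi_{M(v)(x)}\zeta|^2\le C(k,R)\,r\qquad\text{if }|\xi|+\beta_k(x)\le R.
\end{equation}

The next proposition is the heart of the proof. It modifies a law so that all new solutions are weakly close to old ones, but oscillate around them where these are not exact.

\begin{proposition}\label{improve}
For every law $M$ and every $\delta>0$ there is a law $M'$ such that, for each $\omega'\in S(M')$, some $\omega\in S(M)$ satisfies
\begin{equation}\label{stepineq}
\dist(\omega,\omega')<\delta,\qquad\int_\Om\Theta_\omega\min(1,|z_{\omega'}-z_\omega|)\,dx>2^{-N}\int_\Om\Theta_\omega^2\,dx-\delta.
\end{equation}
\end{proposition}

\begin{proof}
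Fix $\vp>0$ with $2\vp|\Om|<\delta$, and an integer $k\ge1/\vp$. We construct laws $M^{r,n}$, and let first $n\to\infty$ and then $r\to0$.

\step{Step 1. Construction of the laws.}
For small $r$ and $v\in L^0(\Om)$ put $U=T_{2k}(v)$. Let $W\in\W$ be the solution of
\begin{equation}\label{yos}
\int_\Om\tau\cdot\D\varphi\,dx=\frac1r\int_\Om|U-W|^{p-2}(U-W)\varphi\,dx\qquad\forall\varphi\in\W,
\end{equation}
where $\tau=A^{2k,r}(v;x,\D W)$. The fields
\[
\zeta_r(v)=(\D W,\tau),\qquad\hat z_r(v)=\pi_{M(v)}\zeta_r(v)
\]
depend continuously on $v$ in measure.

Let $\mathcal Y$ consist of all cells and of one isolated point $*$. We topologize the cells as a countable disjoint union of finite powers of $\fM$, indexed by $w$ and by the dyadic generation. Let $\mathcal D$ be the set of $((s,b,z),\mathfrak c)\in(\R\times\cA\times E)\times\mathcal Y$ such that one of the following holds:
\begin{itemize}
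\item $\mathfrak c=*$ and $\Theta(s,b,z)<2\vp$;
\item $\mathfrak c=(w,P)$, $\Theta(s,b,z)>\vp$, the values of $P$ are $b$-strict and lie in $\cB_\lambda$, and \eqref{cell} holds.
\end{itemize}
This is a $G_\delta$ set. For $z\in H(b)$, let $\Gamma(s,b,z)$ be the section of $\mathcal D$ at $(s,b,z)$, from which we remove the cells that are not $\cG(b)$-valued. It is relatively closed in the section, nonempty by Proposition \ref{gain}, and lower semicontinuous by Proposition \ref{strict}. Lemma \ref{sel} gives $\mathfrak c_r(v)\in\Gamma(v,b_{x,v},\hat z_r(v))$, continuous in $v$.

For $y\in\mathbb T$, put $P_r(v;x,y)=P(y)$ if $\mathfrak c_r(v)(x)=(w,P)$ and $y\in Q$. In all other cases put $P_r(v;x,y)=M(v)(x)$. Then
\[
M^{r,n}(v)(x)=P_r(v;x,nx)
\]
is a law. Suppose the proposition is false. For all $r,n$ choose $\omega^{r,n}\in S(M^{r,n})$ for which no $\omega\in S(M)$ satisfies \eqref{stepineq}.

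\step{Step 2. The limit $n\to\infty$.}
For fixed $r$, along a subsequence, $\omega^{r,n}\to\omega^r=(u_r,\sigma_r)$ with a Young measure $\nu^r_x$ as in Lemma \ref{divcurl}. By the continuity of $M$ and $\mathfrak c_r$, this measure is carried by $\{(\zeta,y):\zeta\in P_r(u_r;x,y)\}$. Write
\[
z_r=z_{\omega^r},\quad\zeta_r=\zeta_r(u_r),\quad\hat z_r=\hat z_r(u_r),\quad D_r=\{\mathfrak c_r(u_r)\ne*\}.
\]
Outside $D_r$ we have $z_r\in M(u_r)$, as in Lemma \ref{closed}. On $D_r$ we have
\begin{equation}\label{Dr}
|u_r|+|\hat z_r|<k,\qquad\chi(b_{x,u_r},\hat z_r)>\vp.
\end{equation}
We claim that, a.e. on $D_r$,
\begin{gather}
0\le\int_{\{y\notin Q\}}q(\zeta-\hat z_r)\,d\nu^r_x\le q(z_r-\hat z_r)+r,\label{A}\\
|z_r-\hat z_r|\le C(N)\int_{\{y\notin Q\}}|\zeta-\hat z_r|\,d\nu_x^r,\label{B}\\
\int\min(1,|\zeta-\hat z_r|)\,d\nu_x^r\ge2^{-N}\big(\Theta(u_r,b_{x,u_r},\hat z_r)-\vp\big).\label{C}
\end{gather}
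Let $(w,P)$ be the cell at $x$, with $w$ extended by zero to $\mathbb T$. By Lemma \ref{divcurl},
\[
\int q(\zeta-\hat z_r-w(y))\,d\nu_x^r=q(z_r-\hat z_r).
\]
The part with $y\in Q$ is at least $-r$ by \eqref{cell}. For $y\notin Q$, both $\zeta$ and $\hat z_r$ lie in $M(u_r)(x)$. This proves \eqref{A}. The second inequality in \eqref{cell} gives \eqref{C}.

To prove \eqref{B}, take $\theta\in C_c^\infty((-\frac12,\frac32)^N)$ equal to $1$ on $Q$. For $e=(\xi,\sigma)\in E$ define $w_e=(\D(\theta\,\xi\cdot y),\psi)$, where
\[
\psi_i=\frac1{N-1}\sum_j\partial_j\big(\theta(\sigma_iy_j-\sigma_jy_i)\big).
\]
Its periodic extension is admissible in Lemma \ref{divcurl}, and $w_e=e$ on $Q$. Hence $\langle z_r-\hat z_r,e\rangle=\int_{\{y\notin Q\}}\langle\zeta-\hat z_r,e-w_e(y)\rangle\,d\nu_x^r$, which implies \eqref{B}.

\step{Step 3. As $r\to0$, $h_k(u_r)\,q(z_r-\hat z_r)\to0$ in measure.}
Consider \eqref{yos} with $v=u_r$. Then $U$ is bounded in $\W$ by \eqref{X1}. The test function $W-U$ and \eqref{reg1} show that $\zeta_r$ is bounded in $L^p\times L^{p'}$, and that $U-W\to0$ in $L^p$. Put $q_r=h_k(u_r)\,q(z_r-\zeta_r)$. By \eqref{reg3},
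\begin{equation}\label{diff}
q_r-h_k(u_r)\,q(z_r-\hat z_r)\to0\quad\text{in measure}.
\end{equation}

We first prove that $q_r^-\to0$ in $L^1$. Outside $D_r$ this follows from \eqref{reg2}. On $D_r$, \eqref{A} and \eqref{diff} give convergence in measure, so we only need an integrable majorant. The points $\zeta_r$ and $\hat z_r$ have the same coordinate $X$, so $q(\zeta_r)\le k^2$ by \eqref{Dr}. By \eqref{reg1} it follows that $\varrho(\zeta_r)\le C\beta_{4k}^{p'}$ on $D_r$. By Lemma \ref{divcurl} and Jensen's inequality, $z_r$ satisfies the second inequality of \eqref{hull}. Then \eqref{young} gives $q_r\ge-C\beta_{4k}^{p'}$ on $D_r$, as required.

Now let $\varphi=\eta T_t(U-W)$, with $0\le\eta\in C_c^\infty(\Om)$ and $t>0$. By \eqref{X2} and \eqref{yos},
\[
\int_\Om h_k(u_r)\sigma_r\cdot\D\varphi\,dx\le Ct,\qquad\int_\Om\tau\cdot\D(h_k(u_r)\varphi)\,dx\ge0.
\]
Subtract these inequalities. The terms containing $\D\eta$ or $\D h_k(u_r)$ are bounded by $Ct$, so
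\[
\int_{\{|U-W|<t\}}\eta\,q_r\,dx\le Ct,
\]
with $C$ independent of $r$ and $t$. Since $q_r^-\to0$ in $L^1$, $U-W\to0$ in measure, and $t,\eta$ are arbitrary, $q_r\to0$ in measure. The assertion follows from \eqref{diff}.

\step{Step 4. The limit belongs to $S(M)$.}
We use the following consequence of strictness. Suppose that $M_i\subset\cB_\lambda$, $M_i\to M_\infty\in\cG^*(b)$, $m_i\in M_i$, $m_i\to m$ and $\chi(b,m)>0$. Then for each $t>0$ there is $c_0>0$ such that, for large $i$,
\begin{equation}\label{unif}
q(\zeta-m_i)\ge c_0|\zeta-m_i|\qquad\text{if }\zeta\in M_i,\ |\zeta-m_i|\ge t.
\end{equation}
Indeed, a sequence of counterexamples would be bounded by \eqref{coer}, and its limit would violate the strictness of $M_\infty$.

Choose a sequence $r\to0$ along which $\omega^r\to\omega=(u,\sigma)$, and along which $u_r\to u$, $M(u_r)\to M(u)$ and the convergence of Step 3 hold a.e. Fix such a point $x$ and consider those $r$ for which $x\in D_r$. By \eqref{Dr}, we can apply \eqref{unif} to convergent subsequences of the bounded sequence $\hat z_r(x)$. With \eqref{A} and \eqref{B} this gives
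\begin{equation}\label{near}
1_{D_r}|z_r-\hat z_r|\to0\quad\text{a.e.}
\end{equation}
Thus $\dist(z_r,M(u_r))\to0$ a.e. By Lemma \ref{closed}, $\omega\in S(M)$ and, along a subsequence, $z_r\to z_\omega$ a.e. on $\{\chi_\omega>0\}$.

\step{Step 5. Conclusion.}
At a.e. point $x$ with $\Theta_\omega(x)>2\vp$ we have $|u(x)|<k$ and $\hat z_r(x)\to z_\omega(x)$. For the indices with $x\in D_r$ this follows from \eqref{near}. For the others, $z_r$ and $\hat z_r$ both lie in $M(u_r)(x)$, and it follows from Step 3 and \eqref{unif} applied to $z_r(x)$. Consequently $\Theta(u_r,b_{x,u_r},\hat z_r)>2\vp$ for small $r$, which forces $x\in D_r$. By \eqref{C} and Fatou's lemma,
\begin{align*}
\liminf_{r\to0}\lim_{n\to\infty}\int_\Om\Theta_\omega\min(1,|z_{\omega^{r,n}}-z_\omega|)\,dx
&\ge2^{-N}\int_{\{\Theta_\omega>2\vp\}}\Theta_\omega(\Theta_\omega-\vp)\,dx\\
&\ge2^{-N}\int_\Om\Theta_\omega^2\,dx-2\vp|\Om|.
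\end{align*}
So $\omega$ and $\omega^{r,n}$ satisfy \eqref{stepineq} for suitable $r$ and $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
\step{Step 1. Choice of the fields.}
Let $(\theta_i,\psi_i)$ enumerate the product of countable uniformly dense subsets of $C_c(\Om)$ and $C_c(E;E)$. For $\omega,\omega'\in\cX$ put
\[
I_{i,k}(\omega',\omega)=\int_\Om\theta_i\min(1,\chi_{\omega'})\,\psi_i(z_{\omega'})\cdot\big(h_k(u)z_\omega-h_k(u')z_{\omega'}\big)\,dx,
\]
where the dot is the Euclidean product of $E$. For any law $M$, Lemma \ref{closed} shows that the bounded function $\min(1,\chi_{\omega'})\psi_i(z_{\omega'})$ depends continuously in measure on $\omega'\in S(M)$. So $I_{i,k}$ is continuous on the compact set $S(M)\times\cX$. It vanishes when $\omega'=\omega$.

Start with any law $M_1$ and with $\delta_0=1$. Given $M_n$, choose $0<\delta_n\le\delta_{n-1}/2$ such that
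\begin{equation}\label{orth}
|I_{i,k}(\omega',\omega)|\le1/n\qquad\text{if }i,k\le n,\ \omega'\in S(M_n),\ \dist(\omega',\omega)\le2\delta_n.
\end{equation}
Let $M_{n+1}$ be the law given by Proposition \ref{improve} for $M_n$ and $\delta_n$.

Choose $r_j\to0$ so fast that \eqref{reg1} implies the bounds (i) for $A^{j,r_j}$. Let $A_n$ be the regularization $A^{j,r_j}$ of $M_n$, with $j$ so large that every $(u,\sigma)\in\cX$ with $\sigma=A_n(u;x,\D u)$ lies within $\delta_n$ of a point of $S(M_n)$. Such a $j$ exists by \eqref{reg3}, Lemma \ref{closed} and the compactness of $\cX$.

\step{Step 2. Firm convergence.}
Let $\omega\in\cX$, and let $\omega_n\in S(M_n)$ satisfy $\dist(\omega_n,\omega)\le2\delta_n$. We show that $\omega_n\to\omega$ firmly. Let $\nu_x$ be any Young measure of $z_{\omega_n}$, and write $\chi=\chi(b_{x,u(x)},\cdot)$ and $z=z_\omega(x)$. Passing to the limit in \eqref{orth} gives, for a.e. $x$,
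\[
\int\min(1,\chi(\zeta))\,\psi(\zeta)\cdot(z-\zeta)\,d\nu_x=0\qquad\forall\psi\in C_c(E;E).
\]
Thus $\nu_x$ is carried by $\{z\}\cup\{\chi=0\}$. For $\kappa\in K(b_{x,u(x)})$, Lemma \ref{divcurl} gives
\[
-q(z-\kappa)=-\int q(\zeta-\kappa)\,d\nu_x\le\int\chi\,d\nu_x=\nu_x(\{z\})\chi(z).
\]
Taking the supremum over $\kappa$, we find $\nu_x(\{z\})=1$ if $\chi(z)>0$. If $\chi(z)=0$, then $\nu_x$ is carried by $\{\chi=0\}$. This is firm convergence.

\step{Step 3. Proof of {\rm(ii)}.}
Let $\omega=(u,\sigma)$ be a limit as in (ii). Since $\sum_{l\ge n}\delta_l\le2\delta_n$, for every $n$ there is $\omega_n\in S(M_n)$ with $\dist(\omega_n,\omega)\le2\delta_n$. Let $\tilde\omega_n\in S(M_n)$ be associated with $\omega_{n+1}$ by \eqref{stepineq}. Then also $\dist(\tilde\omega_n,\omega)\le2\delta_n$. By Step 2 both sequences converge firmly to $\omega$. Hence $\Theta_{\tilde\omega_n}\to\Theta_\omega$ in measure, and the right-hand side of
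\[
2^{-N}\int_\Om\Theta_{\tilde\omega_n}^2\,dx\le\delta_n+\int_\Om\Theta_{\tilde\omega_n}\min(1,|z_{\omega_{n+1}}-z_{\tilde\omega_n}|)\,dx
\]
tends to zero. Therefore $\Theta_\omega=0$ a.e., and $\sigma=\bop(x,u,\D u)$.
\end{proof}

\section{Existence result for renormalized solutions}

We return to the setting of Section 2.

\begin{theorem}\label{thN}
Under \eqref{ell}--\eqref{comp}, problem \eqref{pb} has a renormalized solution $u$ with $\med(u)=0$.
\end{theorem}

\begin{proof}
\step{Step 1. Approximate problems.}
By Young's inequality,
\begin{equation}\label{phi}
|\Phi(x,s)||\xi|\le\tfrac\alpha2|\xi|^p+d_1(x)(1+|s|^p),\qquad d_1=Cc^{p'}.
\end{equation}
Here $d_1\in L^t(\Om)$ for some $t>1$ such that $\W\subset L^{pt'}(\Om)$. After enlarging $a_k$ and $\beta_k$, the field $\bop=\aop+\Phi$ satisfies \eqref{hyp} with $\alpha/2$ in place of $\alpha$ and with $d=d_0+d_1(1+|s|^p)$.

For the moment let $A_n$ be any regular fields satisfying the corresponding bounds (i) of Theorem \ref{thA}. Let $f_n$ be $T_n(f)$ minus its mean. For $v\in L^p(\Om)$, solve the Neumann problem for $A_n(v;\cdot,\cdot)$ with datum $f_n$ and median zero. This defines a continuous map of $L^p(\Om)$ with range bounded in $\W$. Schauder's theorem gives $u_n\in\W$ with $\med(u_n)=0$ such that $\sigma_n=A_n(u_n;x,\D u_n)$ satisfies
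\begin{equation}\label{appr}
\int_\Om\sigma_n\cdot\D\varphi\,dx=\int_\Om f_n\varphi\,dx\qquad\forall\varphi\in\W.
\end{equation}
Moreover
\begin{equation}\label{coern}
\sigma_n\cdot\D u_n\ge\tfrac\alpha4|\D u_n|^p-d_1|u_n|^p-(d_0+d_1+e_n).
\end{equation}

\step{Step 2. A priori estimates.}
The constants in this step depend neither on $n$ nor on the choice of $A_n$. The test function $\int_0^{u_n}(1+|s|)^{-p}ds$ and \eqref{coern} bound $\D\log(1+|u_n|)$ in $L^p$. Poincar\'e's inequality for $\sign(u_n)\log(1+|u_n|)$ gives
\begin{equation}\label{log}
|\{|u_n|>k\}|\le C(\log(1+k))^{-p}.
\end{equation}
Since $T_k(u_n)$ has median zero, for every $R>0$ we have
\[
\int_\Om d_1|T_k(u_n)|^p\,dx\le R^p\|d_1\|_{L^1}+C\|d_1\|_{L^t(\{|u_n|>R\})}\|\D T_k(u_n)\|_{L^p}^p.
\]
By \eqref{log} we can fix $R$ so that the last coefficient is less than $\alpha/8$. The test function $T_k(u_n)$ and \eqref{coern} then yield
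\begin{multline}\label{energy}
\int_\Om\big(|\D T_k(u_n)|^p+d_1|T_k(u_n)|^p+|\sigma_n\cdot\D T_k(u_n)|\big)\,dx\\
\le C\Big(1+\int_\Om|f_n||T_k(u_n)|\,dx\Big)\le k\,\delta(k).
\end{multline}
Here $\delta(k)\to0$ as $k\to\infty$, and $\delta$ is determined by \eqref{log} and the equi-integrability of $f_n$; to see this, split the last integral at $|u_n|=\sqrt k$. For $\varphi\in\W\cap L^\infty(\Om)$, the test function $h_k(u_n)\varphi$ gives
\begin{equation}\label{almost}
\Big|\int_\Om h_k(u_n)\sigma_n\cdot\D\varphi\,dx-\int_\Om f_nh_k(u_n)\varphi\,dx\Big|\le2\delta(2k)\|\varphi\|_{L^\infty}.
\end{equation}
Together with the growth bound in (i), these estimates place $(u_n,\sigma_n)$ in a class $\cX$ that does not depend on the choice of $A_n$.

\step{Step 3. Passage to the limit.}
Now let $A_n$ be the sequence given by Theorem \ref{thA} for this class. A subsequence of $(u_n,\sigma_n)$ converges in $\cX$ to a pair $(u,\sigma)$ with $\med(u)=0$ and
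\[
\sigma=\aop(x,u,\D u)+\Phi(x,u).
\]
Inequality \eqref{almost} passes to the limit. Replacing $\varphi$ by $h(u)\varphi$ and letting $k\to\infty$ gives \eqref{def4}. The choice $\varphi=T_l(u)$ gives in the same way
\[
\int_\Om\sigma\cdot\D T_l(u)\,dx=\int_\Om fT_l(u)\,dx=o(l)\qquad(l\to\infty).
\]
By \eqref{phi}, \eqref{energy} and lower semicontinuity, $\int_\Om|\Phi(x,u)||\D T_l(u)|\,dx=o(l)$. Hence \eqref{def3} holds.
\end{proof}

\section{Stability result and further remarks}

The stability theorem \cite[Theorem 5.1]{BGM} has the following counterpart. It concerns the solutions constructed here, not all renormalized solutions.

\begin{theorem}
Assume \eqref{ell}--\eqref{growthphi}, and let $\mathcal F\subset L^1(\Om)$ be a compact set of functions with mean zero. To each $f\in\mathcal F$ one can assign a nonempty set $\mathcal S(f)$ of renormalized solutions of \eqref{pb} with median zero, with the following property. If $f^i\to f$ in $\mathcal F$ and $u^i\in\mathcal S(f^i)$, then a subsequence of $u^i$ converges a.e. to an element of $\mathcal S(f)$.
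\end{theorem}

\begin{proof}
The functions $f_n$, for $f\in\mathcal F$ and $n\ge1$, are equi-integrable. So one class $\cX$ and one sequence $A_n$ serve for all of $\mathcal F$. Let $\mathcal S(f)$ consist of the first components of the limits in $\cX$ of solutions of \eqref{appr} with fields $A_{n_l}$ and data $(\tilde f^l)_{n_l}$, where $n_l\to\infty$ and $\tilde f^l\to f$ in $\mathcal F$. Step 3 above shows that these are renormalized solutions. The last assertion follows from the compactness of $\cX$ by a diagonal argument.
\end{proof}

\begin{remark}
If $f\in L^{(p^*)'}(\Om)$ and $p<N$, or if $f\in L^t(\Om)$ with $t>1$ and $p=N$, the first inequality in \eqref{energy} bounds $u_n$ in $\W$. The solution of Theorem \ref{thN} then belongs to $\W$.
\end{remark}

\begin{remark}
Theorem \ref{thA} identifies the weak limit of the fluxes, but does not assert a.e. convergence of $\D u_n$. It therefore does not cover general lower order terms that are nonlinear in the gradient. We make no claim about uniqueness or about systems.
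\end{remark}

\section{Dirichlet problems with measure data}

Let $\Om\subset\R^N$ be any bounded open set, with $N\ge2$ and $1<p\le N$. Assume \eqref{ell} and
\begin{equation}\label{growthD}
|\aop(x,s,\xi)|\le C(|\xi|^{p-1}+|s|^{p-1})+\beta(x),\qquad\beta\in L^{p'}(\Om).
\end{equation}
Every bounded Radon measure on $\Om$ can be written as $\mu=f-\diw F+\mu_s$, where $f\in L^1(\Om)$, $F\in L^{p'}(\Om)^N$, and $\mu_s$ is concentrated on a set of zero $p$-capacity \cite{BGO,DMOP}. The next theorem provides a renormalized solution of the Dirichlet problem in the sense of \cite{DMOP}.

\begin{theorem}\label{thD}
Assume \eqref{ell} and \eqref{growthD}. For every bounded Radon measure $\mu$ there is an a.e. finite function $u$ with the following properties.

{\rm(a)} $T_k(u)\in\Wz$ for all $k$; $|u|^{p-1}$ and $|\D u|^{p-1}$ belong to $L^t(\Om)$ for all $t<N/(N-1)$; and $-\diw\aop(x,u,\D u)=\mu$ in the sense of distributions.

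{\rm(b)} If $h$ and $\varphi$ are as in \eqref{def4} and $w=h(u)\varphi\in\Wz$, then
\[
\int_\Om\aop(x,u,\D u)\cdot\D w\,dx=\int_\Om(fw+F\cdot\D w)\,dx.
\]

{\rm(c)} For every bounded continuous function $\varphi$ on $\Om$,
\[
\lim_{k\to\infty}\frac1k\int_{\{k<\pm u<2k\}}\aop(x,u,\D u)\cdot\D u\,\varphi\,dx=\int_\Om\varphi\,d\mu_s^\pm.
\]
\end{theorem}

\begin{proof}
\step{Step 1. Proof of {\rm(a)}.}
The field $\bop=\aop-F$ satisfies \eqref{hyp} with $\alpha/2$ in place of $\alpha$, with $d$ independent of $s$, with $a_k$ independent of $k$, and with $\beta_k=\tilde\beta+Ck^{p-1}$ for some $\tilde\beta\in L^{p'}(\Om)$, $\tilde\beta\ge1$. The growth bound in Theorem \ref{thA} becomes $|A_n|\le C(|\xi|^{p-1}+|v|^{p-1}+\tilde\beta)$.

Take bounded functions $\mu_n$ converging weakly-$*$ to $\mu_s$, with $\|\mu_n\|_{L^1}\le|\mu_s|(\Om)$. For any regular fields with the bounds (i), Schauder's theorem gives $u_n\in\Wz$ such that
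\[
-\diw\sigma_n=T_n(f)+\mu_n,\qquad\sigma_n=A_n(u_n;x,\D u_n).
\]
The test function $T_k(u_n)$ gives
\[
\int_\Om\big(|\D T_k(u_n)|^p+|\sigma_n\cdot\D T_k(u_n)|\big)\,dx\le Ck\qquad(k\ge1).
\]
Let $\theta=N/(N-p)$ if $p<N$, and let $\theta>1$ be arbitrary if $p=N$. As in \cite{BBGGPV}, Sobolev's inequality yields
\[
|\{|u_n|>k\}|\le Ck^{-\theta(p-1)},\qquad|\{|\D u_n|>R\}|\le Ck^{-\theta(p-1)}+CkR^{-p}.
\]
Optimizing in $k$ bounds $|u_n|^{p-1}$, $|\D u_n|^{p-1}$ and $\sigma_n$ in $L^t$ for all $t<N/(N-1)$. The test functions $h_k(u_n)\varphi$ give \eqref{X2}. So the pairs $(u_n,\sigma_n)$ lie in a class $\cX$ independent of the choice of $A_n$, and we take $A_n$ from Theorem \ref{thA}. A subsequence converges to $(u,\sigma)$ with $\sigma=\aop(x,u,\D u)-F$, and $\sigma_n\rightharpoonup\sigma$ in $L^1$. This proves (a).

\step{Step 2. Proof of {\rm(b)} and {\rm(c)}.}
The distribution
\[
\gamma_k=-\diw(h_k(u)\sigma)-h_k(u)f
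\]
is the limit of $h_k(u_n)\mu_n-h_k'(u_n)\sigma_n\cdot\D u_n$ as $n\to\infty$. The test function $\sign(u_n)(1-h_k(u_n))$ gives
\[
\int_\Om|h_k'(u_n)\sigma_n\cdot\D u_n|\,dx\le\int_\Om(1-h_k(u_n))(|f|+|\mu_n|)\,dx+\frac Ck.
\]
Hence $\gamma_k$ is a measure and $\limsup_k|\gamma_k|(\Om)\le|\mu_s|(\Om)$. By (a), $\gamma_k\to\mu_s$ in the sense of distributions. It follows that $\gamma_k^\pm\to\mu_s^\pm$ narrowly.

Since $\mu_s$ is concentrated on a set of zero capacity, there are $\psi_i\in C_c^\infty(\Om)$ with $0\le\psi_i\le1$, $\psi_i\to0$ in $\Wz$ and $\int(1-\psi_i)\,d|\mu_s|\to0$. Put $\ell(w)=\int_\Om(\sigma\cdot\D w-fw)\,dx$, and let $w$ be as in (b). Then $\ell(\psi_iw)\to0$. For large $k$ we have $h_k=1$ on $\supp h$, so that
\[
|\ell((1-\psi_i)w)|\le\|w\|_{L^\infty}\int_\Om(1-\psi_i)\,d|\gamma_k|.
\]
Letting $k\to\infty$ and then $i\to\infty$ gives $\ell(w)=0$, which is (b).

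With $h=h_k$, (b) shows that $\gamma_k=-h_k'(u)\sigma\cdot\D u$. By \eqref{ell} and the bound $\int_\Om|F||\D T_{2k}(u)|\,dx\le Ck^{1/p}$, the functions $\gamma_k^\pm$ differ from
\[
k^{-1}\aop(x,u,\D u)\cdot\D u\,1_{\{k<\pm u<2k\}}
\]
by terms tending to zero in $L^1(\Om)$. This proves (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA}
G.~Alberti and L.~Ambrosio.
\newblock A geometrical approach to monotone functions in $\R^n$.
\newblock {\em Math. Z.}, 230:259--316, 1999.

\bibitem{ACMM}
A.~Alvino, A.~Cianchi, V.~G. Maz'ya, and A.~Mercaldo.
\newblock Well-posed elliptic Neumann problems involving irregular data and domains.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 27:1017--1054, 2010.

\bibitem{Ba}
J.~M. Ball.
\newblock A version of the fundamental theorem for Young measures.
\newblock In {\em PDEs and continuum models of phase transitions}, Lecture Notes in Phys. 344, pages 207--215. Springer, 1989.

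\bibitem{BBGGPV}
P.~B\'enilan, L.~Boccardo, T.~Gallou\"et, R.~Gariepy, M.~Pierre, and J.~L. V\'azquez.
\newblock An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 22:241--273, 1995.

\bibitem{BGM}
M.~F. Betta, O.~Guib\'e, and A.~Mercaldo.
\newblock Neumann problems for nonlinear elliptic equations with $L^1$ data.
\newblock {\em J. Differential Equations}, 259:898--924, 2015. arXiv:1410.0660.

\bibitem{BG}
L.~Boccardo and T.~Gallou\"et.
\newblock Nonlinear elliptic and parabolic equations involving measure data.
\newblock {\em J. Funct. Anal.}, 87:149--169, 1989.

\bibitem{BGO}
L.~Boccardo, T.~Gallou\"et, and L.~Orsina.
\newblock Existence and uniqueness of entropy solutions for nonlinear elliptic equations with measure data.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 13:539--551, 1996.

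\bibitem{BC}
A.~Bressan and G.~Colombo.
\newblock Extensions and selections of maps with decomposable values.
\newblock {\em Studia Math.}, 90:69--86, 1988.

\bibitem{Br}
H.~Brezis.
\newblock {\em Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}.
\newblock North-Holland, 1973.

\bibitem{DM}
B.~Dacorogna and P.~Marcellini.
\newblock {\em Implicit partial differential equations}.
\newblock Birkh\"auser, 1999.

\bibitem{DMOP}
G.~Dal~Maso, F.~Murat, L.~Orsina, and A.~Prignet.
\newblock Renormalized solutions of elliptic equations with general measure data.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 28:741--808, 1999.

\bibitem{DV}
J.~Droniou and J.-L. V\'azquez.
\newblock Noncoercive convection-diffusion elliptic problems with Neumann boundary conditions.
\newblock {\em Calc. Var. Partial Differential Equations}, 34:413--434, 2009.

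\bibitem{Fi}
S.~Fitzpatrick.
\newblock Representing monotone operators by convex functions.
\newblock {\em Proc. Centre Math. Anal. Austral. Nat. Univ.}, 20:59--65, 1988.

\bibitem{FMP}
I.~Fonseca, S.~M\"uller, and P.~Pedregal.
\newblock Analysis of concentration and oscillation effects generated by gradients.
\newblock {\em SIAM J. Math. Anal.}, 29:736--756, 1998.

\bibitem{FMT}
G.~Francfort, F.~Murat, and L.~Tartar.
\newblock Monotone operators in divergence form with $x$-dependent multivalued graphs.
\newblock {\em Boll. Unione Mat. Ital. Sez. B (8)}, 7:23--59, 2004.

\bibitem{Ho}
K.~H\"ollig.
\newblock Existence of infinitely many solutions for a forward backward heat equation.
\newblock {\em Trans. Amer. Math. Soc.}, 278:299--316, 1983.

\bibitem{KY}
S.~Kim and B.~Yan.
\newblock On Lipschitz solutions for some forward-backward parabolic equations.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:65--100, 2018.

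\bibitem{Ki}
B.~Kirchheim.
\newblock {\em Rigidity and geometry of microstructures}.
\newblock Lecture Notes 16, MPI MIS, Leipzig, 2003.

\bibitem{LL}
J.~Leray and J.-L. Lions.
\newblock Quelques r\'esultats de Vi\v sik sur les probl\`emes elliptiques non lin\'eaires par les m\'ethodes de Minty--Browder.
\newblock {\em Bull. Soc. Math. France}, 93:97--107, 1965.

\bibitem{LY}
M.~Liao and B.~Yan.
\newblock Divergence-form equations admitting nowhere $C^1$ Lipschitz weak solutions.
\newblock arXiv:2602.17012, 2026.

\bibitem{Mi}
G.~J. Minty.
\newblock Monotone (nonlinear) operators in Hilbert space.
\newblock {\em Duke Math. J.}, 29:341--346, 1962.

\bibitem{MS}
S.~M\"uller and V.~\v Sver\'ak.
\newblock Convex integration for Lipschitz mappings and counterexamples to regularity.
\newblock {\em Ann. of Math. (2)}, 157:715--742, 2003.

\bibitem{Mu}
F.~Murat.
\newblock Compacit\'e par compensation.
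\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 5:489--507, 1978.

\bibitem{SOLA}
SOLA are unique.
\newblock Preprint, arXiv:2612.27173, 2026.

\bibitem{Ta}
L.~Tartar.
\newblock Compensated compactness and applications to partial differential equations.
\newblock In {\em Nonlinear analysis and mechanics: Heriot-Watt Symposium, Vol. IV}, pages 136--212. Pitman, 1979.

\bibitem{Ya}
B.~Yan.
\newblock Convex integration for diffusion equations.
\newblock arXiv:1804.07624, 2018.

\bibitem{Zh}
K.~Zhang.
\newblock On existence of weak solutions for one-dimensional forward-backward diffusion equations.
\newblock {\em J. Differential Equations}, 220:322--353, 2006.

\end{thebibliography}

\end{document}
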